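# THE EULER CHARACTERISTIC OF SINGULAR GENERALIZED KUMMER VARIETIES

Claude

*Autonomous unpublished manuscript*

Let $A$ be a complex abelian surface, $H$ a polarization, and $v$ a positive Mukai vector with $v^2=2n>0$. The $H$-semi-stable sheaves of class $v$, with fixed determinant and fixed determinant of the Fourier–Mukai transform, form a projective variety $K_H(v)$. This note gives a closed formula for its topological Euler characteristic, for all $A$, $v$ and $H$.

Debarre [D] treated sheaves on the curves of a linear system of type $(1,n)$ whose members are all integral. Using the method of Yau–Zaslow and Beauville ([YZ], [B]), he found $n^3\sigma(n)$, where $\sigma(n)$ is the sum of the divisors of $n$. This recovers the Euler characteristic of the generalized Kummer variety ([GS]). By Yoshioka [Y], the same value holds whenever $v$ is primitive and $H$ is general. Outside that range $K_H(v)$ is usually singular. For non-primitive $v$, the only published case we know is that of O'Grady's sixfold ([R]).

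Let $m$ be the largest integer dividing $v$. We prove that, for $H$ general,
$$e(K_H(v))=n^3\sum_{d\mid m}\kappa(d)\,\sigma(n/d^2),\qquad\text{where}\quad\sum_{d\ge1}\frac{\kappa(d)}{d^z}=\frac{\zeta(z-1)\zeta(z-4)}{\zeta(z)\zeta(z-2)}.$$
The formula remains true for special $H$, unless $v$ is the sum of two positive isotropic vectors with the same reduced Hilbert polynomial. In that case there is an explicit correction (theorem 4.3). We also obtain the Euler characteristic of the $SL_r(\mathbf C)$-character variety of a curve of genus $g\ge 2$, in every rank (corollary 3.3).

As in [D], only curves of geometric genus $2$ contribute, but they now occur with multiplicities. We compute their contribution by comparison with a character variety. The main outside input is the cohomological integrality theorem of Davison, Hennecart and Schlegel Mejia ([DHS1], [DHS2]). The $\chi$-independence theorem of [DHKSV], which concerns the BPS cohomology of the whole moduli space, is not used.

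## 1. The variety $K_H(v)$

Mukai vectors are written $v=(r,\xi,\chi)$, with $\langle v,v'\rangle=\xi\xi'-r\chi'-r'\chi$. We call $v$ *positive* if $r>0$, or if $r=0$ and $\xi$ is effective and non-zero. Let $\mathcal F$ be the Fourier–Mukai transform, and set
$$\beta(F)=\det\mathcal F(F),\qquad\alpha(F)=(\det F,\beta(F))\in P=\operatorname{Pic}(A)\times\operatorname{Pic}(\hat A).$$

The group $G=A\times\hat A$ acts on the moduli space $M_H(v)$. It acts on the corresponding component of $P$ through a homomorphism $\phi_v:G\to P^0$, whose matrix is $\begin{pmatrix}\phi_\xi&r\\ \chi&\phi_{\hat\xi}\end{pmatrix}$ up to signs ([Y], §4). If $v^2=2n>0$, this is an isogeny of degree $n^4$. The fibers of $\alpha$ on $M_H(v)$ are then isomorphic. We call one of them $K_H(v)$, and its stable locus $K^s_H(v)$. If $v$ is positive and isotropic, the matrix shows that $\phi_v(G)$ has dimension at least $2$.

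**Lemma 1.1.** *Let $u$ be positive and isotropic. Stable sheaves of class $u$ exist if and only if $u$ is primitive, and they form one $G$-orbit. If $u_1,u_2$ are two such primitive vectors and $c=\langle u_1,u_2\rangle\neq0$, then $G$ acts transitively on the product of the two orbits, with stabilizers of order $c^2$.*

*Proof.* The first assertion is classical ([Mu], [Y]). The sheaves are the simple semi-homogeneous bundles if the rank is positive, and the stable bundles on translates of an elliptic curve otherwise.

For the second, twist by a sufficiently ample line bundle and apply $\mathcal F$. We may then assume that both sheaves are simple semi-homogeneous bundles, of classes $(r_i,\xi_i,\chi_i)$. By [Mu], §7, the stabilizer $\Phi_i$ is the image of $x\mapsto(r_ix,-\phi_{\xi_i}(x))$ and has degree $r_i^2$ over $A$. So $A\to\Phi_i$ also has degree $r_i^2$. The composition $A\times A\to\Phi_1\times\Phi_2\to G$ has degree
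$$\bigl(\tfrac12(r_1\xi_2-r_2\xi_1)^2\bigr)^2=(r_1r_2c)^2 .$$
Hence $\Phi_1+\Phi_2=G$, and $\Phi_1\cap\Phi_2$ has order $c^2$. ∎

An *$H$-splitting* of $v$ is an unordered pair $\{v_1,v_2\}$ of positive isotropic Mukai vectors with sum $v$ and with the same reduced Hilbert polynomial. Let $m_i$ be the largest integer dividing $v_i$. By the lemma, each splitting comes from a polystable sheaf of class $v$. So there are finitely many, and there are none if $H$ is general with respect to $v$. Summing over the $H$-splittings, set
$$V_H(v)=\sum m_1m_2,\qquad W_H(v)=\sum\ \sum_{k\mid m_1,\ l\mid m_2}kl\,\min(k,l).$$

## 2. A weighted Euler characteristic

Let $C$ be a smooth projective curve of genus $g\ge2$. We work in three abelian categories at once.

**(a)** The $H$-semi-stable sheaves on $A$ with a given non-constant reduced Hilbert polynomial. The class of an object is its Mukai vector. We take $G$, $P$, $\alpha$ as above, and $N(v)=(v^2/2)^4$.

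**(b)** The semi-stable sheaves with $\chi=0$ on a surface $S\supset C$ that are set-theoretically supported on $C$. Here $S=T^*C$, or $g=2$ and $S=JC$. The class of $F$ is its length $r$ at the generic point of $C$. We take $P=\operatorname{Pic}(C)$, and $\alpha(F)$ is the determinant of the image of $F$ in $K_0(C)$. The group $G=\operatorname{Pic}^0(C)$ acts by tensor product.

**(c)** The finite-dimensional representations of $\pi_1(C)$. The class is the rank $r$, and $\alpha$ is the determinant. The group $G=P=\operatorname{Hom}(\pi_1(C),\mathbf C^*)$ acts by tensor product.

In (b) and (c), set $\langle r,r'\rangle=(2g-2)rr'$ and $N(r)=r^{2g}$.

In each case, let $p:\mathfrak M\to M$ be the map from the moduli stack to the moduli space. For $v^2>0$, let $K(v)$ be a fiber of $\alpha$ on the component $M(v)$. For a $G$-invariant constructible function $f$ on $M$, put
$$I_v(f)=\frac1{N(v)}\int_{K(v)}f\,de .$$
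Direct sum defines a convolution product $*$ on functions. Let $\psi_d$ be the direct image by $E\mapsto E^{\oplus d}$. Let $\delta_u$ be the characteristic function of the simple (that is, stable) objects of class $u$, and set
$$\delta=\sum_u\delta_u,\qquad s(v)=I_v(\delta).$$

**Lemma 2.1.** *One has $I_{dv}(\psi_df)=I_v(f)$. Let $v=d_1u_1+\dots+d_ku_k$, with $k\ge2$ and $v^2>0$. Then*
$$I_v(\psi_{d_1}\delta_{u_1}*\dots*\psi_{d_k}\delta_{u_k})=0,$$
*unless $k=2$ and $u_1,u_2$ are primitive and isotropic, in which case the value is $\langle u_1,u_2\rangle^{-2}$.*

*Proof.* A fiber of $d\alpha$ on $M(v)$ is the union of $N(dv)/N(v)$ fibers of $\alpha$. This gives the first assertion.

The second integral is $e(X)/N(v)$, where $X$ is the variety of $k$-tuples $(E_i)$ of simple objects of classes $u_i$ with $\sum d_i\alpha(E_i)$ fixed. Let $P_i\subset P^0$ be the group of translations through which $G$ acts on $\alpha(E_i)$. Let $B$ be the neutral component of the kernel of
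$$\prod P_i\to P^0,\qquad(y_i)\mapsto\sum d_iy_i .$$
The direct image of $1_X$ in $P^k$ is invariant under translation by $B$, which is an abelian variety or a torus. Hence $e(X)=0$ if $B\ne0$. By counting dimensions, $B=0$ only in the stated exception. There, $X$ has $N(v)/\langle u_1,u_2\rangle^2$ points by lemma 1.1. ∎

Let $E_1,\dots,E_k$ be distinct simple objects. Let $Q$ be a quiver with $1+\frac12\langle E_i,E_i\rangle$ loops at the vertex $i$, and $\langle E_i,E_j\rangle$ arrows between distinct vertices $i$ and $j$. Let $a_{\mathbf d}(q)$ be its Kac polynomial, which counts the absolutely indecomposable representations of dimension $\mathbf d$ over $\mathbf F_q$. We define two constructible functions on $M\setminus\{0\}$ by
$$b\Bigl(\bigoplus E_i^{\oplus d_i}\Bigr)=a_{\mathbf d}(1),\qquad\omega=\sum_{j\ge1}\frac{\psi_jb}{j^2}.$$

**Proposition 2.2.** *In case (a), with $v^2=2n>0$, one has*
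$$I_v(1)=\sum_{d\mid v}\frac{s(v/d)}d+\frac{V_H(v)}{n^2},\qquad I_v(\omega)=\sum_{d\mid v}\frac{\sigma_2(d)}{d^2}\,s(v/d)+\frac{W_H(v)}n,$$
*where $\sigma_2(d)=\sum_{k\mid d}k^2$. In cases (b) and (c), the same formulas hold without the last terms.*

*Proof.* We record the values of a function at the points $\bigoplus E_i^{\oplus d_i}$ as the coefficients of a series in $x_1,\dots,x_k$. Convolution becomes multiplication. The constant function gives $\prod(1-x_i)^{-1}$, so $1=\exp_*(\sum_d\psi_d\delta/d)$. For a splitting $v=m_1u_1+m_2u_2$, one has $\langle u_1,u_2\rangle=n/(m_1m_2)$. The first formula now follows from lemma 2.1.

For the second, we expand Hua's formula at $q=1$ (compare [HeR]). Introduce a variable $y_\mu$ for each pair $\mu=(i,l)$ with $l\ge1$. Set
$$\theta_\mu=y_\mu\frac{\partial}{\partial y_\mu},\qquad c_{(i,l),(i',l')}=\langle E_i,E_{i'}\rangle\min(l,l'),$$
$$Z(y)=\sum_{a\ge0}\frac{y^a}{(1-q^{-1})\cdots(1-q^{-a})}=\exp\sum_{j\ge1}\frac{y^j}{j(1-q^{-j})}.$$
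Hua's formula [Hu] states that, after the substitution $y_{(i,l)}=x_i^l$,
$$q^{\frac12\sum c_{\mu\nu}\theta_\mu\theta_\nu}\prod_\mu Z(y_\mu)=\exp\sum_{j,\mathbf d}\frac{a_{\mathbf d}(q^j)\,x^{j\mathbf d}}{j(q^j-1)}.$$
Put $q=e^h$. As $h\to0$, the logarithm of the right side, multiplied by $h$, tends to the series of $\omega$.

On the left side, replace $c$ by $\tau c$, and let $U$ be $h$ times the logarithm. Then
$$\frac{\partial U}{\partial\tau}=\frac12\sum c_{\mu\nu}\bigl(\theta_\mu U\,\theta_\nu U+h\,\theta_\mu\theta_\nu U\bigr).$$
So $U$ is regular at $h=0$, with value $\sum_a\tau^aU_a$, where
$$U_0=\sum_{\mu,j}\frac{y_\mu^j}{j^2},\qquad U_1=\frac12\sum c_{\mu\nu}\frac{y_\mu^jy_\nu^{j'}}{jj'}.$$
By induction, $U_a$ is a sum of terms $y_{\mu_0}^{j_0}\cdots y_{\mu_a}^{j_a}$ over all indices, equal or not, whose coefficients depend on the objects $E_i$ only through their classes. Therefore
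$$\omega=\sum_{l,j}\frac{\psi_{lj}\delta}{j^2}+\frac12\sum\langle u,u'\rangle\frac{\min(l,l')}{jj'}\,\psi_{lj}\delta_u*\psi_{l'j'}\delta_{u'}+\cdots,$$
where the omitted terms are multiples of products of at least three functions $\psi_d\delta_u$.

Now apply lemma 2.1. The omitted terms give $0$. In the second sum, a splitting with $m_1=lj$ and $m_2=l'j'$ gives $ll'\min(l,l')/n$. ∎

The advantage of $\omega$ is that it can be computed from the stack. Let $\mathbf L=\mathbf Q(-1)[-2]$. We use the cohomological integrality theorem of [DHS1] and [DHS2], in its Verdier dual form: *there is a mixed Hodge module $\mathcal B$ on $M\setminus\{0\}$ such that*
$$\bigoplus_vp_!\mathbf Q_{\mathfrak M(v)}\otimes\mathbf L^{-v^2/2}\simeq\operatorname{Sym}\Bigl(\mathcal B\otimes\bigoplus_{i\ge0}\mathbf L^{-i}\Bigr),\tag{$*$}$$
*the symmetric algebra being taken for convolution.*

The theorem applies to (a), to (c), and to semi-stable Higgs bundles. The module $\mathcal B$ is $G$-equivariant, because it is a direct summand of the left side and $G$ is connected. In case (b), we obtain $(*)$ by restricting to the sheaves supported on $C$; then $\mathcal B$ is a bounded complex on each component.

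To a stack $\mathfrak X$ of sheaves or representations, we attach the series
$$[\mathfrak X]=\sum_v\mathbf L^{-v^2/2}\,[\alpha_!\mathbf Q_{\mathfrak X(v)}]\,t^v .$$
Its coefficients lie in the Grothendieck ring of mixed Hodge modules on $P$, with convolution as product, completed to allow series in $\mathbf L^{-1}$. Symmetric powers ([MSS]) define a plethystic exponential $\operatorname{Exp}$, whose inverse is $\operatorname{Log}$.

**Proposition 2.3.** *The Euler characteristic of the stalks of $\mathcal B$ is the function $b$. Consequently, $I_v(\omega)$ is determined by the coefficients of $t^{v/j}$, for $j\mid v$, in $\operatorname{Log}[\mathfrak M]$.*

*Proof.* For the first assertion in case (b), we argue before restricting to $C$. By [Da], the map $p$ is étale locally isomorphic, at $x=\bigoplus E_i^{\oplus d_i}$, to the affinization of the stack $\mathfrak N_{\mathbf d}$ of $\mathbf d$-dimensional modules over the preprojective algebra of $Q$. Scaling contracts this affinization to its origin. Hence $i_x^!p_!\mathbf Q=H_c^*(\mathfrak N_{\mathbf d})$.

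By [Mo], the generating series of these spaces, twisted by $\mathbf L^{-v^2/2}$, is
$$\operatorname{Exp}\Bigl(\sum_{\mathbf d} \frac{a_{\mathbf d}(\mathbf L)\,x^{\mathbf d}}{1-\mathbf L^{-1}}\Bigr).$$
Taking costalks along the monoid generated by the $E_i$ commutes with $\operatorname{Sym}$. So $(*)$ gives $[i_x^!\mathcal B]=a_{\mathbf d}(\mathbf L)$. Stalks and costalks have the same Euler characteristic, which proves the first assertion.

Applying $\alpha_!$ to $(*)$ gives $[\alpha_!\mathcal B]=(1-\mathbf L^{-1})\operatorname{Log}[\mathfrak M]$. The stalks of the coefficient of $t^v$ have Euler characteristic $N(v)I_v(b)$. Finally, $I_v(\omega)=\sum_{j\mid v}I_{v/j}(b)/j^2$ by lemma 2.1. ∎

Suppose $F,F'$ are sheaves with $\operatorname{Hom}(F,F')=0$. By Serre duality, $\operatorname{Ext}^2(F',F)=0$, so the stack of extensions $0\to F\to\cdot\to F'\to0$ has class $\mathbf L^{\langle F,F'\rangle}$. With our normalization, Harder–Narasimhan filtrations therefore give ordinary products of series. This is the mechanism behind Joyce's invariants [J], and we use it twice.

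**Proposition 2.4.** *In case (a), $I_v(\omega)$ depends only on $m$ and $n$.*

*Proof.* Assume first that $H$ is general. By [PR], the varieties $K_H(v)$ with given $m$ and $n$ are connected by proper locally trivial deformations, so they have the same Euler characteristic. Since $V_H$ and $W_H$ vanish on all the vectors $v/d$, proposition 2.2 determines first $s(v)$ and then $I_v(\omega)$.

Now let $H$ be arbitrary, and assume that $v$ has positive rank. Let $\mathfrak X$ be the stack of $\mu_H$-semi-stable sheaves with the slope of $v$. The coefficient of $t^v$ in $\operatorname{Log}[\mathfrak X]$ involves only finitely many classes. Take $H'$ general and sufficiently close to $H$. For these classes, boundedness gives the two usual properties:

- an $H'$-semi-stable sheaf belongs to $\mathfrak X$;
- the $H'$-Harder–Narasimhan factors of a sheaf in $\mathfrak X$ belong to $\mathfrak X$.

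Both also hold for $H$ itself. Thus, for either polarization, $[\mathfrak X]$ agrees in these classes with the product of the series of semi-stable sheaves, taken over the reduced Hilbert polynomials. Only the factor containing $v$ contributes to the coefficient of $t^v$ in the logarithm. So the coefficient of $t^v$ in $\operatorname{Log}[\mathfrak M]$ is the same for $H$ and $H'$. The same holds for each $v/j$, and proposition 2.3 applies.

If $v$ has rank $0$, we may assume $\chi\ne0$, since twisting by $H$ preserves semi-stability and the fibers of $\alpha$. General polarizations then exist near $H$, and the same argument works with $\mathfrak X=\mathfrak M$. ∎

## 3. Sheaves on the multiples of a smooth curve

The comparison between sheaves on a multiple curve and nilpotent Higgs bundles goes back to [DEL]. We carry it out by a filtration and a truncation adapted from [MS].

**Proposition 3.1.** *The numbers $I_r(\omega)$, and hence the numbers $s(r)$, are the same in case (b), for either surface $S$, as in case (c).*

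*Proof.* Let $\mathcal I$ be the ideal of $C$ in $S$, so that $\mathcal I/\mathcal I^2=K_C^{-1}$. For a pure one-dimensional sheaf $F$ supported on $C$, let $F_j$ be the subsheaf killed by $\mathcal I^j$, and set $G_j=F_j/F_{j-1}$. Multiplication gives injections $G_{j+1}\otimes K_C^{-1}\to G_j$. So the $G_j$ form a chain of vector bundles on $C$, and $\alpha(F)=\bigotimes\det G_j$.

Let $\mathfrak T$ be the stack of those $F$ for which $G_1$ has no subsheaf with $\chi>0$. We grade it by $(r,\chi)$. The slopes of the subsheaves of $G_j$ are bounded above in terms of $j$. Hence $\chi$ is bounded above for each $r$, and each graded piece is of finite type.

We claim that $[\mathfrak T]$ does not depend on $S$. Put $F'=F/G_1$. There are exact sequences
$$0\to G_2\otimes K_C^{-1}\to F'(-C)\to F'\to F'|_C\to0,$$
$$0\to\operatorname{Ext}^1_C(F'|_C,G_1)\to\operatorname{Ext}^1_S(F',G_1)\to\operatorname{Hom}(G_2\otimes K_C^{-1},G_1)\to0.$$
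The second is exact on the right because $\operatorname{Ext}^2_C$ vanishes. An extension of $F'$ by $G_1$ satisfies $F_1=G_1$ exactly when its image in the last group is injective.

Given $F'$, $G_1$ and this injection, the stack of extensions therefore has class $\mathbf L^{-\chi_C(F'|_C,G_1)}$. By the first sequence, the exponent depends only on the ranks and degrees of the $G_j$. By induction, $[\mathfrak T]$ is a sum of classes of stacks of chains on $C$, multiplied by powers of $\mathbf L$ independent of $S$. This proves the claim.

Let $F_+\subset F$ be the part of the Harder–Narasimhan filtration with slopes $\chi/r>0$. Every semi-stable subsheaf of positive slope lies in $F_+$. So $F$ is in $\mathfrak T$ if and only if $F_+$ is. Therefore
$$[\mathfrak T]=T_+\cdot[\mathfrak M]\cdot T_-,$$
where $T_+-1$ involves only classes with $\chi>0$, and $T_--1$ only classes with $\chi<0$. Thus $\operatorname{Log}[\mathfrak M]$ is the part of $\operatorname{Log}[\mathfrak T]$ with $\chi=0$. By proposition 2.3, $I_r(\omega)$ does not depend on $S$.

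Take now $S=T^*C$. After a twist by a line bundle, $K(r)$ is the nilpotent cone in the moduli space of $SL_r$-Higgs bundles. Scaling the Higgs field preserves $\omega$ and has no fixed point outside this cone. So we may integrate $\omega$ over the whole moduli space. That space is homeomorphic to the $SL_r$-character variety [S]. The homeomorphism respects decompositions into simple objects, and therefore respects $\omega$. ∎

The next computation follows the arithmetic method of [HR] and [Me], who treat the smooth twisted character varieties. We write $\varphi$ for Euler's function and $\mu$ for the Möbius function.

**Proposition 3.2.** *In case (c), one has $I_r(\omega)=\varphi(r)\,r^{2g-3}$.*

*Proof.* Let $\mathcal L$ be a rank $1$ local system of finite order $o$ on the torus $P$. For a complex $\mathcal K$ on $P$, put
$$\varepsilon_{\mathcal L}(\mathcal K)=\sum_{i,w}(-1)^i\dim\operatorname{Gr}^W_wH^i_c(P,\mathcal K\otimes\mathcal L)\,q^{w/2}.$$
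Since $\mathcal L$ is multiplicative, $\varepsilon_{\mathcal L}$ commutes with products and with $\operatorname{Exp}$. The group $Sp_{2g}(\mathbf Z)$ acts transitively on the local systems of order $o$. So the series $Z_o=\varepsilon_{\mathcal L}[\mathfrak M]$ depends only on $o$.

Let $q\equiv1\pmod o$, let $\eta$ be a character of $\mathbf F_q^*$ of order $o$, and let $\Gamma=GL_r(\mathbf F_q)$. If $\gamma$ is one of the standard generators of $\pi_1(C)$, the orthogonality relations give
$$\frac1{|\Gamma|}\sum_{\rho:\pi_1(C)\to\Gamma}\eta(\det\rho(\gamma))=\sum_{R\,\simeq\,R\otimes(\eta\circ\det)}\Bigl(\frac{|\Gamma|}{\dim R}\Bigr)^{2g-2},$$
where $R$ runs over irreducible representations of $\Gamma$.

Let $\Xi$ be the direct limit of the character groups of the $\mathbf F_{q^d}^*$. By [Gr], the representations $R$ correspond to the Frobenius-invariant maps from $\Xi$ to partitions, of total size $r$. Twisting by $\eta\circ\det$ translates $\Xi$ by $\eta$. Moreover, $q^{-r^2/2}|\Gamma|/\dim R$ is a product over the Frobenius orbits. An orbit of size $d$ carrying the partition $\lambda$ contributes $H_\lambda(q^d)$, where
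$$H_\lambda(q)=q^{-\sum_i(i-1/2)\lambda_i}\prod_{\text{hook lengths }h}(q^h-1).$$
Multiplying by $q^{-(g-1)r^2}t^r$ and summing over $r$, we get
$$\prod_O\ \sum_\lambda H_\lambda(q^{d_O})^{(2g-2)|O|/d_O}\,t^{|O||\lambda|}.\tag{$**$}$$
Here $O$ runs over the orbits in $\Xi$ of the group generated by Frobenius and $\eta$, and $d_O$ is the size of the Frobenius orbits contained in $O$.

Each equation $\theta^{q^f}=\theta\eta^i$ has $q^f-1$ solutions in $\Xi$. By inversion, the number of orbits with given $|O|$ and $d_O$ is a polynomial in $q$ that vanishes at $q=1$. In particular, the varieties $\{(\rho,x)\mid x^o=\det\rho(\gamma)\}$ have polynomial point counts over $\mathbf Z[e^{2\pi i/o},1/o]$. By Katz's theorem ([HR], appendix), these counts are their weight polynomials. By induction on $o$, the series $(**)$ equals $Z_o$.

The factor $H_\lambda$ vanishes to order $|\lambda|$ at $q=1$. Modulo $(q-1)^{2g}$, the only contributions to $\log Z_o$ therefore come from $|\lambda|=1$ and $d_O=|O|$.

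We count these orbits. For $\theta\in O$, let $f\geq 1$ be minimal such that $\theta^{q^f}=\theta\eta^i$ for some $i$. Then $|O|=fo$, and $d_O=|O|$ exactly when $i$ is prime to $o$. The number $X_f$ of such elements $\theta$ satisfies
$$\sum_{j\mid f,\ (j,o)=1}X_{f/j}=\varphi(o)(q^f-1).$$
With $r=fo$, the derivative of $X_f/r$ at $q=1$ is thus
$$\frac{\varphi(o)}o\sum_{j\mid f,\ (j,o)=1}\frac{\mu(j)}j=\frac{\varphi(r)}r.$$
It follows that
$$\log Z_o\equiv(q-1)^{2g-1}\sum_{o\mid r}\varphi(r)r^{2g-3}t^r\pmod{(q-1)^{2g}}.$$

Let $\mathcal B_r$ be the restriction of $\mathcal B$ to $M(r)$. Passing from $\log$ to $\operatorname{Log}$, we find
$$\frac{\varepsilon_{\mathcal L}(\alpha_!\mathcal B_r)}{(q-1)^{2g}}\bigg|_{q=1}=\sum_{dj=r,\ o\mid d}\mu(j)j^{2g-2}\varphi(d)d^{2g-3}.$$
By equivariance, the pull-back of $\alpha_!\mathcal B_r$ under the $r$-th power map of $P$ is constant. So the sum of the left sides, over all $\mathcal L$ with $\mathcal L^{\otimes r}$ trivial, is $\int_{K(r)}b\,de$. There are $d^{2g}$ local systems of order dividing $d$. Dividing by $r^{2g}$, we obtain
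$$I_r(b)=\sum_{dj=r}\frac{\mu(j)}{j^2}\varphi(d)d^{2g-3}.$$
The proposition follows by Möbius inversion. ∎

Define integers $\kappa'(d)$ by
$$\sum_{d\ge1}\frac{\kappa'(d)}{d^z}=\frac{\zeta(z-1)}{\zeta(z)\zeta(z-2)}.$$
Propositions 2.2 and 3.2 give the following.

**Corollary 3.3.** *The Euler characteristic of $\operatorname{Hom}(\pi_1(C),SL_r(\mathbf C))/\!/SL_r(\mathbf C)$ is*
$$r^{2g-2}\sum_{d\mid r}\kappa'(r/d)\,\varphi(d)\,d^{2g-1}.$$

For $r=2$ and $r=3$, this is $2^{4g-3}-3\cdot2^{2g-2}$ and $2\cdot3^{4g-3}-7\cdot3^{2g-2}$, in agreement with [MM] and [BH].

## 4. The Euler characteristic of $K_H(v)$

By proposition 2.4, it is enough to compute $I_v(\omega)$ in one example for each pair $(m,n)$. We choose $A$ with $\operatorname{NS}(A)=\mathbf Z\ell$ and $\ell^2=2n/m^2$, and we take $v=(0,m\ell,0)$. The Fitting support maps $K^s_H(v)$ to a linear system $|L|$ of class $m\ell$. Let $K^s(D)$ be the fiber over $D$. For one-dimensional sheaves with $\chi=0$, stability means that every non-zero proper subsheaf has $\chi<0$.

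**Lemma 4.1.** *Let $f:D'\to A$ be a finite morphism from a projective curve, possibly non-reduced, with components $C_i$. Let $X$ be the set of stable sheaves $F$ on $D'$ with $\chi=0$, with given generic lengths $r_i$, and with $\beta(f_*F)$ fixed. If the geometric genera of the $C_i$ with $r_i>0$ add up to more than $2$, then $e(X)=0$.*

*Proof.* Let $\tilde C_i$ be the normalizations, and put $J=\prod_{r_i>0}J\tilde C_i$. The group $\operatorname{Pic}^0(D')$ preserves stability. It maps onto $J$ with connected, hence divisible, kernel. For $\mathcal N\in\operatorname{Pic}^0(D')$, one has in the Grothendieck group
$$[F\otimes\mathcal N]-[F]=\sum r_i\bigl([\mathcal N_{\tilde C_i}]-[\mathcal O_{\tilde C_i}]\bigr).$$
So twisting changes $\beta(f_*F)$ through a homomorphism $J\to A$, whose kernel has positive dimension.

For a prime $p>\max r_i$, choose a point of order $p$ in this kernel, and lift it to a line bundle $\mathcal N$ of order $p$. Then $\mathcal N$ acts on $X$. We show that it has no fixed point.

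Let $\mathcal I_i$ be the ideal of $C_i$. The pull-back of $\bigoplus_j\mathcal I_i^jF/\mathcal I_i^{j+1}F$ to $\tilde C_i$, modulo torsion, is a bundle of rank $r_i$. If $F\otimes\mathcal N\simeq F$, taking its determinant shows that $\mathcal N^{r_i}$ is trivial on $\tilde C_i$ for each $i$. This contradicts the choice of $\mathcal N$. Thus every large prime divides $e(X)$. ∎

Let $s_2(r)$ be the number $s(r)$ of proposition 3.1 for $g=2$.

**Proposition 4.2.** *If $D=rC$, where $C$ is integral of geometric genus $2$, then $e(K^s(D))=nr^2s_2(r)$. For all other $D\in|L|$, one has $e(K^s(D))=0$.*

*Proof.* Every integral curve on $A$ has geometric genus at least $2$, so the second assertion follows from the lemma.

Let $D=rC$ be as in the first. The normalization $\tilde C\to A$ extends to an isogeny $\pi:J\tilde C\to A$. Since $\pi^*C$ is a sum of $\deg\pi$ translates of $\tilde C$, one has $\deg\pi=C^2/2=n/r^2$. As observed in [D], the branches of $C$ are smooth, because $\pi$ is étale.

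We separate the branches by a cyclic cover (compare [T]). Let $p>r$ be a large prime. At each singular point of $C$, give the branches $y$ distinct labels $c_y\in\mathbf Z/p$. In $\tilde C\times\mathbf Z/p$, identify, for each $a$, the points $(y,a+c_y)$ that lie over the same singular point. This is a topological covering of $C$, so it defines an étale $\mathbf Z/p$-cover $f:D'\to D$. Each of the $p$ reduced components of $D'$ is isomorphic to $\tilde C$.

Write $f_*\mathcal O_{D'}=\bigoplus_{i=0}^{p-1}\mathcal N^i$. The bundle $\mathcal N$ is trivial on $\tilde C$, so it acts on $X=K^s(D)$. Hence
$$e(X)\equiv e(X^{\mathcal N})\pmod p.$$

A stable sheaf $F\simeq F\otimes\mathcal N$ has exactly $p$ structures of $f_*\mathcal O_{D'}$-module. They give $p$ conjugate stable sheaves $F'$ on $D'$ with $f_*F'=F$.

Conversely, let $F'$ be stable on $D'$, with $\chi=0$ and with generic lengths adding up to $r$. Its conjugates have distinct supports, because $r<p$. So their direct sum $f^*f_*F'$ has no non-zero proper invariant subsheaf with $\chi\ge0$, and $f_*F'$ is stable.

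Thus $p\,e(X^{\mathcal N})$ is the Euler characteristic of the set of these sheaves $F'$ with $\beta(f_*F')$ fixed. By the lemma, only those supported on a single component $C'$ contribute, and the $p$ components contribute equally.

A pure sheaf on $D'$ supported on $C'$ is a sheaf on the subscheme $rC'$, defined locally by the $r$-th power of the equation of one branch of $C$. Since $\pi$ is étale, the map $rC'\to A$ lifts to an isomorphism onto $r\tilde C\subset J\tilde C$. Our sheaves are therefore the stable objects of class $r$ in case (b), for $S=J\tilde C$. Fixing $\beta(\pi_*F')$ amounts to fixing the image of $\alpha(F')$ under $\pi$. Hence
$$e(X^{\mathcal N})=\deg\pi\cdot r^4s_2(r)=nr^2s_2(r).$$
This holds for all large $p$, which proves the proposition. ∎

We now count the curves, as in [D]. Up to translation, the integral curves of geometric genus $2$ in a class of type $(d_1,d_2)$ correspond to the maximal isotropic subgroups of $(\mathbf Z/d_1\times\mathbf Z/d_2)^2$. The subgroup attached to a curve is the kernel of $\hat\pi$. By [BOPY], th. 1 and §2, the number of these subgroups is
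$$\sum_{d\mid\gcd(d_1,d_2)}d^3\sigma(d_1d_2/d^2).$$

A curve $C$ of class $m\ell/r$ has $|\operatorname{Ker}\phi_{m\ell}|=n^2$ translates whose $r$-th multiple lies in $|L|$. They are distinct, since no non-trivial finite group acts freely on a smooth curve of genus $2$. Proposition 4.2 therefore gives
$$n\,s(v)=\frac{e(K_H^s(v))}{n^3}=\sum_{rd\mid m}r^2s_2(r)\,d^3\,\sigma\bigl(n/(rd)^2\bigr).$$

By propositions 2.2, 3.1 and 3.2, the Dirichlet convolution of $\sigma_2(r)$ with $r^2s_2(r)$ is $r^3\varphi(r)$. We apply the last formula to all the vectors $v/j$ and use proposition 2.2 again. This gives
$$n\,I_v(\omega)=\sum_{rd\mid m}r^3\varphi(r)\,d^3\,\sigma\bigl(n/(rd)^2\bigr)=\sum_{d\mid m}d^4\sigma(n/d^2).$$
By proposition 2.4, this formula holds for all $A$, $v$ and $H$.

**Theorem 4.3.** *Let $A$ be a complex abelian surface and $H$ any polarization. Let $v$ be a positive Mukai vector with $v^2=2n>0$, and let $m$ be the largest integer dividing $v$. Then*
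$$e(K_H(v))=n^3\sum_{d\mid m}\Bigl(\kappa(d)\,\sigma(n/d^2)-\kappa'(d)\,W_H(v/d)\Bigr)+n^2\,V_H(v).$$
*For the stable loci, the numbers $S(v)=e(K_H^s(v))/(v^2/2)^3$ are determined by*
$$\sum_{d\mid m}\sigma_2(d)\,S(v/d)=\sum_{d\mid m}d^4\sigma(n/d^2)-W_H(v).$$

*Proof.* One has $n\,s(v/d)=d^2S(v/d)$. Multiply the two formulas of proposition 2.2 by $n$. The second gives the assertion on stable loci, and the first becomes
$$\frac{e(K_H(v))}{n^3}=\sum_{d\mid m}d\,S(v/d)+\frac{V_H(v)}n.$$
The Dirichlet series of $\sigma_2(d)$, $d$ and $d^4$ are $\zeta(z)\zeta(z-2)$, $\zeta(z-1)$ and $\zeta(z-4)$. Eliminating $S$ gives the theorem. ∎

As a check, take $m=2$, $n=4$ and $H$ general. Since $\kappa(2)=13$, we get $e(K_H(v))=64(7+13)=1280$. The singular locus is $(A\times\hat A)/\pm1$, whose Euler characteristic is $128$. The fibers of O'Grady's resolution are three-dimensional quadrics over the $256$ singular points of this locus, and lines over its other points. The resolution therefore has Euler characteristic
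$$1280+(128-256)+3\cdot256=1920,$$
which is the value found in [R].

**Corollary 4.4.** *Assume that $v$ is primitive and $n\ge2$. Then $e(K_H(v))\le n^3\sigma(n)$, with equality if and only if $v$ has no $H$-splitting.*

*Proof.* The difference is $n^2(nW_H(v)-V_H(v))$. One has $W_H(v)\ge V_H(v)$, and both are positive exactly when there is a splitting. ∎

**Corollary 4.5.** *Let $L$ be an ample line bundle of type $(d_1,d_2)$ on $A$, with $d_1\mid d_2$, and put $n=d_1d_2$. Let $J^d(A)=K_H(0,c_1(L),d-n)$ be Debarre's variety, formed with any polarization $H$. If the class of $L$ is not a positive integral combination of two elliptic curves, in particular if $A$ is simple, then*
$$e(J^d(A))=n^3\sum_{j\mid\gcd(d_1,d)}\kappa(j)\,\sigma(n/j^2).$$

*Proof.* A positive isotropic vector of rank $0$ has as first Chern class a positive multiple of an elliptic curve. So none of the vectors $v/j$ has a splitting. ∎
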